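\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=1.2in]{geometry}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\ka}{\kappa}
\newcommand{\kk}{{}^{\ka}\ka}
\newcommand{\klk}{{}^{<\ka}\ka}
\newcommand{\ltl}{{}^{\lambda}\lambda}
\newcommand{\Chang}{L({}^{\lambda}\Ord)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{enum1}{\begin{enumerate}[label={\upshape(\arabic*)},leftmargin=2pc]}{\end{enumerate}}
\newenvironment{enuma}{\begin{enumerate}[label={\upshape(\alph*)},leftmargin=2pc]}{\end{enumerate}}

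\begin{document}

\title{Long Banach--Mazur games without an inaccessible cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda$ be an uncountable regular cardinal. Schlicht showed that, after an inaccessible cardinal is collapsed to $\lambda^+$, the Banach--Mazur game of length $\lambda$ is determined for all subsets of $\ltl$ that are definable from a $\lambda$-sequence of ordinals. He asked whether the inaccessible can be dispensed with. We show that it can, for every such $\lambda$ and over every model of $\mathsf{ZFC}$. If $\lambda^{<\lambda}=\lambda$ and $2^\lambda=\lambda^+$, our forcing preserves all cofinalities. It follows that this form of determinacy does not imply the perfect set property, even for closed sets.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

In Solovay's model, every set of reals that is definable from a countable sequence of ordinals has the perfect set property and the Baire property \cite{Sol}. The model is obtained by collapsing an inaccessible cardinal. This cardinal is necessary for the first property, but Shelah proved that it is not necessary for the second \cite{She}.

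For uncountable regular $\lambda$, the literal analogue of the Baire property fails for the club filter \cite{HS}. Its place is taken by the determinacy of the Banach--Mazur game $G_\lambda(A)$ of length $\lambda$, which was studied by Kovachev \cite{Kov}. If $\lambda^{<\lambda}=\lambda$, this is equivalent to the \emph{almost Baire property} of $A$ \cite[Section 3.1]{Sch}. The two main theorems of Schlicht \cite{Sch} give the perfect set property and the determinacy of $G_\lambda(A)$ for all $A\subseteq\ltl$ that are definable from a $\lambda$-sequence of ordinals, after a L\'evy collapse of an inaccessible cardinal to $\lambda^+$. Schlicht and Szir\'aki \cite{SS} later derived both conclusions from a dichotomy for open hypergraphs in the same model. Their dichotomy implies the perfect set property and therefore needs the inaccessible. For the game, the following was left open.

\begin{question}[{\cite[Section 5]{Sch}}]\label{q}
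Is there, over an arbitrary model of $\mathsf{ZFC}$, a generic extension with an uncountable regular $\lambda$ such that $G_\lambda(A)$ is determined for all $A\subseteq\ltl$ definable from a $\lambda$-sequence of ordinals?
\end{question}

Our main result, proved in Section \ref{s:proofs}, answers this positively for every $\lambda$.

\begin{theorem}\label{main}
For every uncountable regular cardinal $\lambda$, there is a $\lambda$-strategically closed forcing which forces that $G_\lambda(A)$ is determined for every $A\subseteq\ltl$ that is definable from a $\lambda$-sequence of ordinals. If $\lambda^{<\lambda}=\lambda$, the forcing preserves $\lambda^+$. If in addition $2^\lambda=\lambda^+$, it preserves all cofinalities.
\end{theorem}

Thus the two main theorems of \cite{Sch} differ in consistency strength, just as their countable counterparts do.

\begin{corollary}\label{cor}
Each of the following theories is equiconsistent with $\mathsf{ZFC}$.
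\begin{enum1}
\item $\mathsf{ZFC}$, together with the conclusion of Theorem \ref{main} for $\lambda=\omega_1$ and the failure of the perfect set property for some closed subset of ${}^{\omega_1}\omega_1$.
\item $\mathsf{ZF}+\mathsf{DC}_{\omega_1}$, together with the determinacy of $G_{\omega_1}(A)$ for all $A\subseteq{}^{\omega_1}\omega_1$.
\end{enum1}
\end{corollary}

In \cite{Sch}, all regular cardinals are treated simultaneously using a proper class of inaccessibles. For sets in the Chang model $\Chang$, and in particular for sets definable over $H_{\lambda^+}$ with parameters, no large cardinals are needed for this either.

\begin{theorem}\label{global}
There is a class generic extension of $L$ in which $G_\lambda(A)$ is determined for every uncountable regular $\lambda$ and every $A\subseteq\ltl$ in $\Chang$.
\end{theorem}

The proof keeps the central idea of \cite{Sch}. One adds a tree of generic objects, and the moves of player I at limit rounds ensure that every branch is generic with a suitable quotient. In place of the L\'evy collapse, we force with a category of small forcings that we call \emph{systems}; compare the category forcings of Viale \cite{Via}. Systems play the role of Shelah's sweet forcings, and Lemma \ref{cone} corresponds to his analysis of their quotients in \cite{She}. Homogeneous iterations for other ideals on ${}^\lambda2$ are studied in \cite{She2}.

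We do not amalgamate freely. A system adds a set of ordinals, and this set is required to remain relatively open in the set added by any larger system. Moreover, a generic $\diamondsuit$-sequence ensures that up to any given level, all these sets are open subsets of fewer than $\lambda$ fixed sets. This second device is what allows $\lambda$ to be a successor cardinal.

Section \ref{s:systems} introduces systems, Section \ref{s:forcing} studies the forcing built from them, and Section \ref{s:det} constructs the winning strategies. Some statements that we do not obtain are listed in Section \ref{s:q}.

\subsection{Games}
In $G_\lambda(A)$, two players build a strictly increasing $\lambda$-sequence in ${}^{<\lambda}\lambda$. Player I moves in the even rounds, including the limit rounds, and wins if the union of the moves is in $A$. A set is \emph{meager} if it is a union of $\lambda$ nowhere dense sets in the bounded topology. If $A$ is meager, then player II wins by avoiding these sets one at a time.

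A forcing is \emph{$\lambda$-strategically closed} if, in the game of building a decreasing $\lambda$-sequence of conditions, the player who moves at even and limit stages has a strategy that always allows her to move.

\subsection{Open sets of ordinals}
For sets of ordinals $X\subseteq Y$, we say that $X$ is \emph{open in} $Y$ if no element of $X$ is a limit point of $Y\setminus X$. This is openness in the subspace topology. Hence the relation is transitive, unions of open subsets are open, and $Y\cap\gamma$ and $Y\cap(\beta,\gamma]$ are open in $Y$. We use these facts without mention.

\section{Systems}\label{s:systems}

Fix an uncountable regular cardinal $\ka$ in a ground model $V_0$. Let $\CC$ be the forcing of sequences in $H_\ka$ of length ${<}\ka$, ordered by end-extension. It is ${<}\ka$-closed and forces $\ka^{<\ka}=\ka$. If $\ka^{<\ka}=\ka$ already holds, then $\CC$ has size $\ka$. Let $\langle d_\delta\mid\delta<\ka\rangle$ be $\CC$-generic. From now on we work in $V=V_0[\langle d_\delta\mid\delta<\ka\rangle]$.

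\subsection{Admissible sets}

A \emph{record} is a sequence $w=\langle(\beta_\xi,U_\xi,a_\xi)\mid\xi<\gamma\rangle\in H_\ka$ such that the \emph{times} $\beta_\xi$ are strictly increasing ordinals and $U_\xi\subseteq\beta_\xi+1$. It is \emph{guessed} if for every limit $\gamma'\leq\gamma$ we have $w\res\gamma'=d_\delta$, where $\delta=\sup_{\xi<\gamma'}\beta_\xi$.

\begin{lemma}\label{guess}
Suppose that $\gamma<\ka$ and that, for every record $w$ and $\beta<\ka$, $F(w,\beta)$ is a possible entry of a record with time above $\beta$. Then there is a guessed record $w$ of length $\gamma$ such that each $w(\xi)$ equals $F(w\res\xi,\beta)$ for some $\beta$ above all earlier times.
\end{lemma}
\begin{proof}
In $V_0$, build $w$ together with a decreasing sequence of conditions $p_\xi$ below a given condition. Let $p_{\xi+1}$ decide $w(\xi)=\dot F(w\res\xi,\dom p_\xi)$ and have domain above the time of $w(\xi)$. At a limit $\gamma'$, the union of the earlier conditions has domain $\delta=\sup_{\xi<\gamma'}\beta_\xi$, and we extend it by the value $w\res\gamma'$ at $\delta$.
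\end{proof}

\begin{definition}
We define sets $\Gamma_\delta\subseteq\delta$ and the \emph{admissible} bounded subsets of $\ka$ by simultaneous recursion.
\begin{enuma}
\item If $d_\delta$ is a record of limit length with times cofinal in $\delta$, and $\beta\cap\bigcup_\xi U_\xi$ is admissible for all $\beta<\delta$, then $\Gamma_\delta=\bigcup_\xi U_\xi$. Otherwise $\Gamma_\delta=\emptyset$.
\item $U$ is admissible if for every limit point $\delta$ of $U$, including possibly $\sup U$, there is $\beta<\delta$ such that $U\cap(\beta,\delta]$ is an open subset of $\Gamma_\delta\cup\{\delta\}$.
\end{enuma}
\end{definition}

\begin{lemma}\label{adm}\leavevmode
\begin{enum1}
\item Open subsets of admissible sets are admissible. If $U\subseteq\beta+1$ and $U'\subseteq(\beta,\ka)$ are admissible, then so is $U\cup U'$.
\item The sets $\Gamma_\delta$ and $\Gamma_\delta\cup\{\delta\}$ are admissible.
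\item For each $j<\ka$, there is a family $\mathcal C_j$ of fewer than $\ka$ admissible subsets of $j+1$ such that every admissible subset of $j+1$ is open in some member of $\mathcal C_j$.
\end{enum1}
\end{lemma}
\begin{proof}
The first two claims follow from the definition. For the third, let $\mathcal C_0=\{\{0\}\}$. For $j>0$, let $\mathcal C_j$ consist of the sets $W\cup\{j\}$ and $W\cup(\Gamma_j\cap(\beta,j))\cup\{j\}$ for $\beta<j$ and $W\in\mathcal C_\beta$. By induction, an admissible $U\subseteq j+1$ is open in a set of the second kind if $j$ is a limit point of $U$, and in a set of the first kind otherwise.
\end{proof}

We will often carry out a recursion of length ${<}\ka$ in which each step can be taken with arbitrarily large time $\beta_\xi$ and produces an admissible set $U_\xi\subseteq\beta_\xi+1$, with $U_\xi=U_{\xi'}\cap(\beta_\xi+1)$ for $\xi<\xi'$. By Lemma \ref{guess}, we can arrange that at every limit stage the union of the $U_\xi$ equals $\Gamma_\delta$ and is therefore admissible. The entries $a_\xi$ store the objects being constructed. We then say that the recursion is done \emph{by guessing}.

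\subsection{Null sets and systems}

\begin{definition}
A \emph{timed tree} is a tree $S$ of size at most $\ka$ with a root $r_S$, in which every element $\sigma$ has a \emph{time} $|\sigma|<\ka$ and a set $e(\sigma)$ of \emph{events}, such that the following hold.
\begin{enuma}
\item $e(\sigma)$ is an admissible subset of $(|r_S|,|\sigma|]$. If $\sigma<\tau$, then $|\sigma|<|\tau|$ and $e(\sigma)=e(\tau)\cap(|\sigma|+1)$.
\item Suppose that a nonempty chain of size ${<}\ka$ has no maximum and that the union of its event sets is admissible. Then the chain has a supremum, whose time is the supremum of the times and whose event set is that union.
\end{enuma}
\end{definition}

Elements of $S$ are called \emph{stems}, and we identify them with ordinals below $\ka$. A bounded chain always has a supremum, by Lemma \ref{adm}. Let $E_S=\bigcup_{\sigma\in S}e(\sigma)$. We write $\tau\geq_N\sigma$ if $\tau\geq\sigma$ and $e(\tau)\setminus e(\sigma)$ is disjoint from $N$. For an ideal $\mathcal J$ on $\ka$, a set $D\subseteq S$ is \emph{$\mathcal J$-dense} if for all $\sigma\in S$ and $N\in\mathcal J$ there is $\tau\in D$ with $\tau\geq_N\sigma$.

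Let $\langle X_\alpha\mid\alpha<2^\ka\rangle$ list the subsets of $\ka$ without repetition, and let $\langle S^\alpha\mid\alpha<2^\ka\rangle$ list each timed tree cofinally often. Let $T_\alpha$ be the set of $\delta$ such that $d_\delta$ is a record of length $\omega$ with times $\beta_n$ cofinal in $\delta$ and with $a_n=(X_\alpha\cap\beta_n,\tau_n)$, where $\tau_n\in S^\alpha$ has time $\beta_n$. We call the $\tau_n$ the stems \emph{listed at} $\delta$. We say that $\delta$ \emph{meets} $D\subseteq S^\alpha$ if $\tau_n\geq\tau$ for some $n$ and some $\tau\in D$. Note that $T_\alpha\cap T_\beta$ is bounded for $\alpha\neq\beta$.

\begin{definition}
We define ideals $I_\alpha$ by recursion on $\alpha<2^\ka$. Let $\mathcal N_\alpha=\bigcap_{\beta<\alpha}I_\beta$. A set $N\subseteq\ka$ is in $I_\alpha$ if there are $\mathcal N_\alpha$-dense sets $D_i\subseteq S^\alpha$ for $i<\ka$ such that
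$$\{\delta\in N\cap T_\alpha\mid\delta\text{ meets }D_i\text{ for all }i<\delta\}$$
is nonstationary. The members of $\mathcal N=\bigcap_\alpha I_\alpha$ are called \emph{null}, and \emph{dense} means $\mathcal N$-dense. A set $E\subseteq\ka$ is \emph{small} if $E\cap T_\alpha$ is nonstationary for all sufficiently large $\alpha<2^\ka$.
\end{definition}

Each $I_\alpha$ contains the nonstationary sets. It is closed under diagonal unions, since $\ka$ many witnessing sequences can be merged by a pairing function. So the same holds for $\mathcal N$. In particular, unions of fewer than $\ka$ null sets are null, and any $\ka$ null sets are contained modulo bounded sets in a single null set. The small sets are also closed under diagonal unions, because $2^\ka$ has cofinality above $\ka$.

\begin{definition}
A \emph{system} is a timed tree $S$ such that $E_S$ is small and $\{\sigma\mid|\sigma|>\beta\}$ is dense for every $\beta<\ka$. The forcing $\PP_S$ is $S\times\mathcal N$, where $(\tau,M)\leq(\sigma,N)$ if $\tau\geq_N\sigma$ and $N\setminus(|\tau|+1)\subseteq M$.
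\end{definition}

For example, $\ka$ with $|\sigma|=\sigma$ and no events is a system. The stems of a $\PP_S$-generic filter form a branch $g$, which we call \emph{generic for $S$}. Let $e(g)=\bigcup_{\sigma\in g}e(\sigma)$. By density, $e(g)$ has bounded intersection with each null set of $V$. The filter consists of those $(\sigma,N)$ for which $\sigma\in g$ and $e(g)\setminus e(\sigma)$ is disjoint from $N$.

\begin{lemma}\label{basic}
Suppose that $S$ is a system.
\begin{enum1}
\item Given fewer than $\ka$ dense sets, a stem $\sigma$ and a null set $N$, there is $\tau\geq_N\sigma$ such that each of the dense sets has an element between $\sigma$ and $\tau$.
\item Given dense open $\mathcal D_i\subseteq\PP_S$ for $i<\ka$, there is a null set $N^*$ such that each set $\{\tau\mid(\tau,N^*)\in\mathcal D_i\}$ is dense.
\item $\PP_S$ has the $\ka^+$-cc and adds no sequences of length ${<}\ka$.
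\end{enum1}
\end{lemma}
\begin{proof}
For (1), build an $\leq_N$-increasing chain through the dense sets by guessing, taking suprema at limits.

For (2), choose $N_{\tau,i}$ with $(\tau,N_{\tau,i})\in\mathcal D_i$ whenever possible, and let $N^*$ contain all these sets modulo bounded sets. Given $\sigma$, $N$ and $i$, there is $\tau\geq_N\sigma$ for which $N_{\tau,i}$ is defined. If $\tau'\geq_{N\cup N_{\tau,i}}\tau$ has sufficiently large time, then $(\tau',N^*)\leq(\tau,N_{\tau,i})$.

Conditions with the same stem are compatible, which gives the chain condition. Distributivity follows from (2) and from (1) applied to $N\cup N^*$.
\end{proof}

\subsection{Morphisms}

\begin{definition}\label{morph}
A map $\pi\colon S\to S_0$ between systems is a \emph{morphism} if the following hold.
\begin{enuma}
\item $\pi$ preserves the order and the time.
\item $e(\pi\sigma)\setminus e(\pi r_S)$ is an open subset of $e(\sigma)$ for all $\sigma\in S$.
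\item There is a null set $N_\pi$ with the following property. If $\sigma\in S$, $N$ is null and $\rho\geq_{N\cup N_\pi}\pi\sigma$, then there is $\tau\geq_N\sigma$ with $\pi\tau\geq\rho$ and
$$e(\tau)\cap(|\sigma|,|\rho|]=e(\rho)\setminus e(\pi\sigma).$$
\end{enuma}
\end{definition}

We call $\tau$ in (c) a \emph{lift} of $\rho$. Lifts can be taken with arbitrarily large time. By (a), morphisms preserve suprema. A composition $\pi\pi'$ of morphisms is a morphism with null set $N_\pi\cup N_{\pi'}$, as one sees by lifting twice.

For $(\sigma,N)\in\PP_S$, let $S|(\sigma,N)$ be the system of all $\tau\geq_N\sigma$, with event sets $e(\tau)\setminus e(\sigma)$. Its inclusion into $S$ is a morphism with null set $N$. We write $S|\sigma$ for $S|(\sigma,\emptyset)$.

\begin{lemma}\label{proj}
Suppose that $\pi\colon S\to S_0$ is a morphism and $\mathcal D\subseteq\PP_{S_0}$ is dense. Every $(\sigma,N)\in\PP_S$ has an extension $(\tau,N')$ for which there is $(\rho,M)\in\mathcal D$ with $\pi\tau'\geq_M\rho$ for all $\tau'\geq_{N'}\tau$. Hence, if $g$ is generic for $S$, then the downward closure of $\pi[g]$ is generic for $S_0$.
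\end{lemma}
\begin{proof}
Choose $(\rho,M)\in\mathcal D$ below $(\pi\sigma,N\cup N_\pi)$. Let $N'=N\cup(M\setminus(|\rho|+1))$ and let $\tau\geq_{N'}\sigma$ be a lift of $\rho$. The events of $\pi\tau'$ above $|\rho|$ are events of $\tau'$, so they avoid $M$.
\end{proof}

We call this downward closure the \emph{projection} of $g$.

\subsection{Adding rounds}

A single construction will provide Cohen reals, dominating functions and strategies.

\begin{definition}
Suppose that $S$ is a system and $E\supseteq E_S$ is small. A \emph{round} is a tuple $(\rho,\rho',u,\ell)$ such that $\rho<\rho'$ in $S$, $u\subseteq E\cap(|\rho|,|\rho'|]$ is admissible, $e(\rho')\setminus e(\rho)$ is an open subset of $u$, and the \emph{label} $\ell$ is in $H_\ka$. The tree $S[E]$ consists of the sequences of rounds
$$q=\langle(\rho_\xi,\rho_{\xi+1},u_\xi,\ell_\xi)\mid\xi<\gamma\rangle$$
with $\gamma<\ka$ such that $\rho_0=r_S$, $\rho_\xi=\sup_{\zeta<\xi}\rho_\zeta$ for all limits $\xi\leq\gamma$, and $e(q)=\bigcup_{\xi<\gamma}u_\xi$ is admissible. It is ordered by end-extension. We call $\rho_\gamma$ the \emph{top} of $q$ and let $|q|=|\rho_\gamma|$.
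\end{definition}

Suprema of stems have no event at their own time, so $e(\rho_\gamma)$ is open in $e(q)$. Hence, if a chain in $S[E]$ has an admissible union of event sets, then its tops have a supremum and its union is a stem. Any round starting at the top of $q$ can be appended to $q$, in particular one with $u=e(\rho')\setminus e(\rho)$. Thus $S[E]$ is a system, and the map sending a stem to its top is a morphism onto $S$.

\begin{lemma}\label{marks}
For every system $S_0$, there is a small $E\supseteq E_{S_0}$ such that the following hold whenever $g_1$ is generic for $S_0[E]$ with projection $g_0$.
\begin{enum1}
\item $V[g_1]$ contains an element of $\kk$ that is Cohen generic over $V[g_0]$.
\item $V[g_1]$ contains an unbounded set $Z\subseteq e(g_1)$ such that no element of $Z$ is a limit point of $e(g_1)\setminus e(g_0)$, and $Z\setminus C$ is bounded for every club $C\in V[g_0]$.
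\end{enum1}
\end{lemma}
\begin{proof}
Choose $\alpha$ such that $S^\alpha=S_0$ and $E_{S_0}\cap T_\beta$ is nonstationary for all $\beta\geq\alpha$. Then $\mathcal N_\alpha$ and $\mathcal N$ contain the same subsets of $E_{S_0}$, so they give the same dense subsets of $S_0$. Let $E=E_{S_0}\cup T_\alpha$.

For (1), concatenate those labels of $g_1$ that lie in $\klk$. Given a condition $(q,N)$ and a $\PP_{S_0}$-name for a dense subset of $\klk$, we can decide an element of this set that extends the current concatenation. We then append one round, without additional events, whose label is the missing part.

For (2), let $Z$ be the set of $\delta\in T_\alpha\cap e(g_1)$ such that $\delta$ is not a limit point of $e(g_1)\setminus e(g_0)$ and all stems listed at $\delta$ are in $g_0$.

To see that $Z$ is unbounded, let $(q,N)$ be a condition with top $\rho$. Since $N\in I_\alpha$, there are dense sets $D_i$ and a club $C$ such that no $\delta\in N\cap T_\alpha\cap C$ meets $D_i$ for all $i<\delta$. By Lemmas \ref{basic}(1) and \ref{guess}, there is a chain $\rho\leq_N\tau_0\leq_N\tau_1\leq_N\cdots$ with the following properties. The stem $\tau_{n+1}$ lies above an element of $D_i$ for each $i\leq|\tau_n|$, the club $C$ meets $(|\tau_n|,|\tau_{n+1}|)$, and the record with entries $(|\tau_n|,e(\tau_n),(X_\alpha\cap|\tau_n|,\tau_n))$ is guessed. Let $\tau=\sup_n\tau_n$ and $\delta=|\tau|$. Then $\delta\in T_\alpha\setminus N$ and $e(\tau)=\Gamma_\delta$. Appending the round $(\rho,\tau,(e(\tau)\setminus e(\rho))\cup\{\delta\},0)$ forces $\delta\in Z$.

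Now let $\dot C$ be a $\PP_{S_0}$-name for a club. By Lemma \ref{basic}(2), there is a null $N^*$ such that each set
$$D_i=\{\tau\mid(\tau,N^*)\Vdash\dot C\cap(i,|\tau|)\neq\emptyset\}$$
is dense. The set of $\delta\in T_\alpha$ that fail to meet some $D_i$ with $i<\delta$ is null. So every sufficiently large $\delta\in Z$ meets all these $D_i$, by stems in $g_0$ of time below $\delta$. As $e(g_0)\cap N^*$ is bounded, every sufficiently large $\delta\in Z$ is a limit point of $\dot C^{g_0}$.
\end{proof}

\section{Forcing with systems}\label{s:forcing}

\begin{definition}
A condition in $\BB$ is a pair $c=(S,f)$, where $S$ is a system and $f$ maps a subset of $\ka^+$ of size at most $\ka$ to upwards closed subsets of $S$. We require that every cone $\{\tau\mid\tau\geq\sigma\}$ is a value of $f$. Let $(S,f)\leq(S_0,f_0)$ if $\dom f\supseteq\dom f_0$ and there is a morphism $\pi\colon S\to S_0$ with $f(\alpha)=\pi^{-1}[f_0(\alpha)]$ for all $\alpha\in\dom f_0$.
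\end{definition}

The requirement on cones makes $\pi$ unique, and we denote it by $\pi_{c,c_0}$. Every morphism into $S_0$ gives an extension of $(S_0,f_0)$: pull back $f_0$ and assign the new cones to unused ordinals. We define $c|(\sigma,N)$ and $c|\sigma$ by restricting the system and the values of $f$. The forcing $\BB$ has size $2^\ka$, and each permutation of $\ka^+$ induces an automorphism of $\BB$ by acting on the domains.

If $H$ is $\BB$-generic over $V$ and $c=(S,f)\in H$, let
$$g_c=\{\sigma\in S\mid\sigma\leq\pi_{c',c}(r_{S'})\text{ for some }c'=(S',f')\in H\text{ below }c\}.$$
This is a chain. It is generic for $S$ by Lemma \ref{proj}, since we can extend any $c'\leq c$ to $c'|(\tau,N')$. For $c'\leq c$ in $H$, $g_c$ is the projection of $g_{c'}$. If $\sigma\in g_c$, then $c|\sigma\in H$. Conversely, $c|(\sigma,N)$ forces that $(\sigma,N)$ is in the filter given by $g_c$. Therefore a statement that $c$ forces to hold in $V[g_c]$ is also forced by $\PP_S$.

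\subsection{Limits and sums}

Suppose that $\delta<\ka$ is a limit and that $\pi_{ik}\colon S_i\to S_k$, for $k\leq i<\delta$, are commuting morphisms that preserve roots. Let $\lim_{i<\delta}S_i$ be the set of threads $\sigma=\langle\sigma_i\mid i<\delta\rangle$ such that $e(\sigma)=\bigcup_ie(\sigma_i)$ is admissible and each $e(\sigma_i)$ is open in $e(\sigma)$. It is ordered coordinatewise, and $|\sigma|=|\sigma_0|$. The sequence is \emph{continuous} if $S_\gamma=\lim_{i<\gamma}S_i$, with the coordinate maps as morphisms, for all limits $\gamma<\delta$.

\begin{lemma}\label{limit}
The limit of a continuous sequence is a system. The coordinate maps are morphisms with null set $N^*=\bigcup_{i<\delta}N_{\pi_{i+1,i}}$.
\end{lemma}
\begin{proof}
If a chain of threads has an admissible union of event sets, then the corresponding union in each coordinate is open in it. So suprema can be taken coordinatewise, and the limit is a timed tree. Its set of events is small, and the coordinate maps satisfy (a) and (b) of Definition \ref{morph}.

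For (c), let $\sigma$ be in the limit, $N\supseteq N^*$ null and $\rho\geq_N\sigma_m$. By guessing, we construct stems $\tau_i\geq_N\sigma_i$ in $S_i$ for $m\leq i<\delta$, starting with some $\tau_m\geq_N\rho$. We require for $k<i$ that $\pi_{ik}\tau_i\geq\tau_k$ and that $e(\tau_i)$ agrees with $e(\tau_k)$ on $(|\sigma|,|\tau_k|]$. At successor stages we take a lift.

At a limit $\gamma\leq\delta$, the set $U=\bigcup_{m\leq i<\gamma}e(\tau_i)\setminus(|\sigma|+1)$ is admissible by guessing. For each $k<\gamma$, the events above $|\sigma|$ of the stems $\pi_{ik}\tau_i$ form an open subset of $U$. Hence these stems have a supremum in $S_k$. The suprema form a thread with event set $\bigcup_{k<\gamma}e(\sigma_k)\cup U$, and this thread belongs to $\lim_{i<\gamma}S_i$. If $\gamma<\delta$, let $\tau_\gamma$ be a sufficiently late $\geq_N$-extension of it. If $\gamma=\delta$, it is the required lift. Taking $\rho$ of large time shows that the limit is a system.
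\end{proof}

For a decreasing sequence of conditions with such systems, we obtain a lower bound by pulling back all their functions to the limit.

\begin{lemma}\label{sum}
Suppose that $c=(S,f)\in\BB$, $D\subseteq\BB$ is dense open and $i<\ka$. There is $c'=(S',f')\leq c$, with morphism $\pi$, such that the following hold.
\begin{enum1}
\item $S$ is a downwards closed subtree of $S'$, and $\pi$ is the identity on $S$.
\item All stems in $S'\setminus S$ have time above $i$, and $E_{S'}\setminus E_S$ and $N_\pi$ are disjoint from $i+1$.
\item The set of $\sigma\in S'$ with $c'|\sigma\in D$ is dense.
\end{enum1}
\end{lemma}
\begin{proof}
For each $\rho\in S$ for which this is possible, choose $c_\rho=(S_\rho,f_\rho)\in D$ below $c$ whose morphism $\pi_\rho$ sends the root to $\rho$. Recall that $\rho$ is an ordinal. We add to $S$ the stems $(\rho',\rho,\sigma,\tau)$, where $\sigma\leq\tau$ in $S_\rho$, $|\sigma|>\max(i,\rho)$ and $\rho'<\pi_\rho\sigma$ in $S$. The predecessors of such a stem are the stems $\leq\rho'$ in $S$ and the stems $(\rho',\rho,\sigma,\tau')$ with $\sigma\leq\tau'<\tau$. Its time is $|\tau|$, its event set is $e(\pi_\rho\sigma)\cup(e(\tau)\setminus e(\sigma))$, and $\pi$ maps it to $\pi_\rho\tau$.

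The new events lie in a diagonal union of small sets, so $S'$ is a system. Lifts above old stems are taken in $S$, and lifts above new stems in the relevant $S_\rho$. Thus $\pi$ is a morphism with null set $\bigcup_\rho(N_{\pi_\rho}\setminus(\max(i,\rho)+1))$.

For $\alpha\in\dom f$, let $f'(\alpha)=\pi^{-1}[f(\alpha)]$. For any other $\alpha\in\bigcup_\rho\dom f_\rho$, let $f'(\alpha)$ be the set of new stems $(\rho',\rho,\sigma,\tau)$ with $\alpha\in\dom f_\rho$ and $\tau\in f_\rho(\alpha)$. Assign the cones of $S'$ to unused ordinals. Then the restriction of $c'$ to a new stem extends some $c_\rho$ and so lies in $D$.

It remains to see that the new stems are dense. Let $\rho'\in S$ and let $N$ be null. Take $\rho''>_N\rho'$. Since $c|(\rho'',N)$ has an extension in $D$, there is $\rho\geq_N\rho''$ for which $c_\rho$ is defined. For any sufficiently late $\sigma\geq_Nr_{S_\rho}$, we have $(\rho',\rho,\sigma,\sigma)\geq_N\rho'$.
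\end{proof}

\subsection{Preservation properties}

\begin{lemma}\label{capture}
If $H$ is $\BB$-generic over $V$, then every function from $\ka$ to $V$ in $V[H]$ lies in $V[g_c]$ for some $c\in H$. Hence $\BB$ preserves $\ka^+$ and adds no sequences of length ${<}\ka$.
\end{lemma}
\begin{proof}
Let $\dot z$ be a name for such a function, and let $D_i$ be the set of conditions deciding $\dot z(i)$. Starting from any $c_0$, we define $c_i=(S_i,f_i)$ for $i<\ka$. We obtain $c_{i+1}$ by applying Lemma \ref{sum} to $c_i$, $D_i$ and $i$, and we use Lemma \ref{limit} at limits. Identifying stems with eventually constant threads, each $S_i$ is a downwards closed subtree of all later systems.

Let $S^+=\bigcup_{i<\ka}S_i$. Every chain of size ${<}\ka$ lies in some $S_i$. By Lemma \ref{sum}(2), $E_{S^+}$ is small and $\bigcup_iN_{\pi_{i+1,i}}$ is null. So $S^+$ is a system, and the natural maps $S^+\to S_i$ are morphisms with this null set. We obtain a condition $c^+$ below all $c_i$.

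Suppose that $c^+\in H$. For each $i$, the branch $g_{c_{i+1}}$ contains a stem $\sigma$ with $c_{i+1}|\sigma\in D_i$, and this condition is in $H$. Hence $\dot z^H\in V[g_{c^+}]$. The last claim follows from Lemma \ref{basic}(3).
\end{proof}

\begin{lemma}\label{closed}
In $V_0$, the forcing $\CC*\dot\BB$ is $\ka$-strategically closed.
\end{lemma}
\begin{proof}
Let $(p_i,\dot c_i)$ denote the moves of the player who moves at limits, and let $\dot S_i$ name the system of $\dot c_i$. She ensures that $p_i$ decides the time $\beta_i$ of the root of $\dot S_i$. Given the opponent's reply $(p,\dot c)$ to her $i$-th move, she restricts $\dot c$ to a late stem and extends $p$ so that $\dom p<\beta_{i+1}<\dom p_{i+1}$. She also lets $p_{i+1}$ decide the event set $u_i\subseteq(\beta_i,\beta_{i+1}]$ of the image of the new root in $\dot S_i$.

At a limit $\gamma$, the union of the $p_i$ has domain $\delta=\sup_{i<\gamma}\beta_i$. She obtains $p_\gamma$ by placing the record with entries $(\beta_{i+1},\bigcup_{k\leq i}u_k,0)$ at $\delta$. By induction on $\gamma$, $p_\gamma$ forces that $U=\bigcup_{i<\gamma}u_i$ is admissible.

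Work below $p_\gamma$. For each $i<\gamma$, the images in $S_i$ of the later roots form a chain. By Definition \ref{morph}(b), the union of their event sets is open in $U$, so they have a supremum $r_i$. The $r_i$ form a thread. Since she took limits at all earlier limit stages, the systems $S_i|r_i$ form a continuous sequence with root-preserving morphisms. She lets $\dot c_\gamma$ name the lower bound given by Lemma \ref{limit}.
\end{proof}

The next lemma uses Truss's argument for obtaining a comeager set of Cohen reals from a Cohen real and a dominating function \cite{Tru}.

\begin{lemma}\label{comeager}
If $H$ is $\BB$-generic over $V$ and $c\in H$, then in $V[H]$, comeager many elements of $\kk$ are Cohen generic over $V[g_c]$.
\end{lemma}
\begin{proof}
Let $M=V[g_c]$. By density and two applications of Lemma \ref{marks}, $V[H]$ contains a Cohen generic $y$ over $M$ and a function $F\colon\klk\to\ka$ that dominates every such function in $M[y]$ at all but fewer than $\ka$ arguments. Let $s^*=s^\smallfrown(y\res F(s))$. If $D\in M$ is dense open in $\klk$, then $s^*\in D$ for all but fewer than $\ka$ many $s$, because each $s^\smallfrown y$ is Cohen generic over $M$. So every $x$ that extends $s^*$ for arbitrarily long $s$ is Cohen generic over $M$. The set of these $x$ is comeager.
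\end{proof}

\section{Determinacy for definable sets}\label{s:det}

In the next three subsections, we fix the following objects: a system $S_0$, the system $S_1=S_0[E]$ from Lemma \ref{marks}, and a morphism $S\to S_1$. Let $\pi\colon S\to S_0$ be the composition. If $g$ is generic for $S$, we write $g_1$ and $g_0$ for its projections. We also fix a monotone map $\tau\mapsto x_\tau$ from $S$ to $\klk$ such that $\PP_S$ forces
$$x_g=\bigcup_{\tau\in g}x_\tau\quad\text{is Cohen generic over }V[g_1].$$
As usual, arguments that pick generic branches over $V$ abbreviate statements about the forcing relation.

\subsection{A cone of possible values}

Suppose that $g_0$ is generic for $S_0$, $\sigma\in S$, $j\geq|\sigma|$ and $U\subseteq(|\sigma|,j]$. In $V[g_0]$, let $K(\sigma,j,U)$ be the set of $t\in\klk$ with the following property. For every null $N\in V$ and every $\beta\in[j,\ka)$, there is $\tau\geq\sigma$ such that
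\begin{enuma}
\item $|\tau|>\beta$, $\pi\tau\in g_0$ and $t\subseteq x_\tau$,
\item $e(\tau)\cap(|\sigma|,j]$ is an open subset of $U$, and
\item every element of $e(\tau)\cap N$ above $j$ lies in $e(g_0)$.
\end{enuma}
This set is closed under initial segments. We say that it \emph{contains a cone} if it contains all extensions of some $s\in\klk$.

\begin{lemma}\label{cone}
Suppose that $g$ is generic for $S$, $\sigma\in g$, $|\sigma|\leq j_0<\ka$, and $B\in V$ contains $e(g)\setminus e(\sigma)$. Then there are $j\geq j_0$ and an admissible $U\subseteq B\cap(|\sigma|,j]$ such that $e(g)\cap(|\sigma|,j]$ is an open subset of $U$ and $K(\sigma,j,U)$ contains a cone.
\end{lemma}
\begin{proof}
For $W\in\mathcal C_j$, let $W^\circ$ be the largest open subset of $W$ contained in $B\cap(|\sigma|,j]$. By Lemma \ref{adm}, $e(g)\cap(|\sigma|,j]$ is an open subset of one of these admissible sets. Let $\mathcal U_j$ be the set of those $W^\circ$ for which $K(\sigma,j,W^\circ)$ contains no cone. Suppose that the lemma fails. Then for every $j\geq j_0$, $e(g)\cap(|\sigma|,j]$ is an open subset of some member of $\mathcal U_j$.

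Work in $V[g_0]$, and let $\langle s_\nu\mid\nu<\ka\rangle$ enumerate $\klk$. Since $|\mathcal U_j|<\ka$, we can choose for each $\nu$ an increasing sequence $\langle t^\nu_j\mid j_0\leq j<\ka\rangle$ of extensions of $s_\nu$ such that $t^\nu_j\notin K(\sigma,j,U)$ for all $U\in\mathcal U_j$. By Lemma \ref{basic}(3), there is a single null set $N^\nu_j\in V$ that witnesses this, together with some $\beta$, for all $U\in\mathcal U_j$. By the $\ka^+$-cc, all the sets $N^\nu_j$ belong to a family of $\ka$ null sets in $V$. Hence some null $N\in V$ contains each of them modulo a bounded set. Let $C\in V[g_0]$ be the club of limit ordinals $\zeta$ such that $N^\nu_j\setminus\zeta\subseteq N$ for all $\nu<\zeta$ and $j_0\leq j<\zeta$.

Let $Z\in V[g_1]$ be as in Lemma \ref{marks}, and let $\zeta_\nu$ be the least element of $Z$ above $\nu$ and $j_0$.

\begin{claim*}
$t^\nu_{\zeta_\nu}\not\subseteq x_g$ for all sufficiently large $\nu$.
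\end{claim*}
\begin{proof}
For large $\nu$, the ordinal $\zeta=\zeta_\nu$ lies in $C$ and above $|r_S|$, and $e(g)\cap N\subseteq\zeta$. Since $\zeta\in e(g_1)$, Definition \ref{morph}(b) implies that $\zeta$ is not a limit point of $e(g)\setminus e(g_1)$. By the choice of $Z$, it is not a limit point of $e(g_1)\setminus e(g_0)$ either. So there is $j\in[j_0,\zeta)$ with $e(g)\cap(j,\zeta)\subseteq e(g_0)$.

As $N^\nu_j\setminus\zeta\subseteq N$, every element of $e(g)\cap N^\nu_j$ above $j$ lies in $e(g_0)$. If $t^\nu_j\subseteq x_g$, then all sufficiently late $\tau\in g$ satisfy (a)--(c) for $t^\nu_j$, $N^\nu_j$ and some $U\in\mathcal U_j$. This contradicts the choice of $N^\nu_j$. Since $t^\nu_j\subseteq t^\nu_\zeta$, the claim follows.
\end{proof}

For any $\nu_0<\ka$, the set $\{t^\nu_{\zeta_\nu}\mid\nu\geq\nu_0\}$ is dense in $\klk$ and belongs to $V[g_1]$. So the claim contradicts the genericity of $x_g$ over $V[g_1]$.
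\end{proof}

\subsection{A generic strategy}

Let
$$Q=\big(S_0|(\pi r_S,N_\pi)\big)[E_{S_0}\cup E_S].$$
Taking tops is a morphism from $Q$ to $S_0$. Suppose that $h$ is generic for $Q$, with projection $g_0$. We call $\tau\in S$ \emph{realized} if $\pi\tau\in g_0$ and $e(\tau)$ is an open subset of $e(h)$. The root $r_S$ is realized. Moreover, any nonempty chain of fewer than $\ka$ realized stems has a realized supremum. Indeed, the union of their event sets is open in an initial segment of $e(h)$, so it is admissible, and $\pi$ preserves suprema.

\begin{lemma}\label{moves}
Suppose that $\sigma$ is realized.
\begin{enum1}
\item Some round of $h$ starts at a time $\geq|\sigma|$ and has a realized stem $\tau>\sigma$ as its label.
\item There is $s\in\klk$ such that for every $t\supseteq s$, there is a realized $\tau>\sigma$ with $t\subseteq x_\tau$.
\end{enum1}
\end{lemma}
\begin{proof}
We use density arguments in $\PP_Q$. It suffices to consider conditions $(q,N)$ with top $\rho$ such that $N_\pi\subseteq N$, $\pi\sigma\leq\rho$ and $e(\sigma)$ is open in $e(q)$. The following is immediate from the definitions.
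\begin{itemize}[leftmargin=2pc]
\item[$(*)$] Suppose that $\pi\tau>\rho$, $e(\tau)\cap(|\rho|+1)$ is an open subset of $e(q)$, and $u=e(\tau)\setminus(|\rho|+1)$ is disjoint from $N$. Then appending the round $(\rho,\pi\tau,u,\tau)$ gives an extension of $(q,N)$ that forces $\tau$ to be realized.
\end{itemize}

Since $\rho\geq_{N_\pi}\pi\sigma$, we can lift $\rho$ to a stem $\tau_0\geq\sigma$ with $|\tau_0|>|\rho|$, using the null set $N\setminus(|\rho|+1)$. Its events in $(|\sigma|,|\rho|]$ are those of $\rho$. So $(*)$ applies to $\tau_0$, which proves (1).

\begin{claim*}
There are $j$ and $U\subseteq(|\sigma|,j]$ such that $U$ is an open subset of $e(h)$ and $K(\sigma,j,U)$ contains a cone.
\end{claim*}
\begin{proof}
Let $(q,N)$ and $\tau_0$ be as above, and let $g$ be generic for $S$ through $(\tau_0,N)$. Apply Lemma \ref{cone} with $j_0=|\rho|$ and
$$B=\big(e(\rho)\cap(|\sigma|,|\rho|]\big)\cup\big(E_S\setminus(N\cup(|\rho|+1))\big)$$
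to obtain $j$ and $U$. Choose $(\rho',M)$ in the filter given by the projection of $g$ such that $|\rho'|>j$ and $(\rho',M)$ forces that $K(\sigma,j,U)$ contains a cone. Let
$$u=\big(U\setminus(|\rho|+1)\big)\cup\big(e(\rho')\setminus(j+1)\big).$$
This set is admissible and disjoint from $N$. The events of $\rho'$ in $(|\rho|,j]$ are open in $e(g)\cap(|\sigma|,j]$ and hence in $U$. So $(\rho,\rho',u,0)$ is a round. Append it to $q$ and enlarge $N$ to $N\cup M$.

The resulting condition forces that $K(\sigma,j,U)$ contains a cone. It also forces that $U$ is open in $e(h)$, since $U$ agrees with $e(\rho)$ on $(|\sigma|,|\rho|]$ and with $e(h)$ on $(|\rho|,j]$.
\end{proof}

For (2), fix $j$ and $U$ as in the claim and let $t\in K(\sigma,j,U)$. We may now assume in addition that $|\rho|\geq j$, that $U$ is open in $e(q)$, and that $(\rho,N)$ forces $t\in K(\sigma,j,U)$. In a generic extension through $(\rho,N)$, apply the definition of $K(\sigma,j,U)$ to the null set $N\cup(|\rho|+1)$ and to $\beta=|\rho|$. We obtain $\tau>\sigma$ with $t\subseteq x_\tau$ and $\pi\tau>\rho$, whose events above $|\rho|$ avoid $N$. The set $e(\tau)\cap(|\rho|+1)$ is the union of $e(\sigma)$, an open subset of $U$, and $e(\rho)\cap(j,|\rho|]$. So it is open in $e(q)$, and $(*)$ applies to $\tau$.
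\end{proof}

We now define a strategy $\Sigma\in V[h]$ for player I, using a fixed $\PP_Q$-name for the choices involved. Along a run, player I builds a continuous, strictly increasing chain $\langle\sigma_i\mid i<\ka\rangle$ of realized stems such that $x_{\sigma_i}$ extends all moves made before his $i$-th move. He starts with $\sigma_0=r_S$ and takes suprema at limits. His $i$-th turn proceeds as follows.
\begin{enuma}
\item He lets $\sigma_i^+$ be the label of the \emph{first} round that satisfies Lemma \ref{moves}(1) for $\sigma_i$.
\item He plays some $s\supsetneq x_{\sigma_i}$ that satisfies Lemma \ref{moves}(2) for $\sigma_i^+$. This is possible because any $s$ as in that lemma extends $x_{\sigma_i}$ and can be lengthened.
\item If player II replies with $t$, he chooses a realized $\sigma_{i+1}>\sigma_i^+$ with $t\subseteq x_{\sigma_{i+1}}$.
\end{enuma}
The outcome of the run is $\bigcup_{i<\ka}x_{\sigma_i}$. Note that $\Sigma$ remains a strategy in every outer model with the same $H_\ka$.

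\subsection{Runs of the strategy}

The next lemma shows that each run, in whichever system it appears, gives rise to a morphism into $S$. Passing to conditions that decide a branch up to their own height is the method of \cite{Sch}.

\begin{lemma}\label{runs}
Suppose that $\chi\colon R\to Q$ is a morphism and that $\PP_R$ forces $\dot y$ to be the outcome of a run according to $\Sigma$. Then there are a system $R'$ and morphisms $\iota\colon R'\to R$ and $\psi\colon R'\to S$ such that the following hold.
\begin{enum1}
\item $\pi\psi(r)$ is the top of $\chi\iota(r)$ for all $r\in R'$.
\item If $k'$ is generic for $R'$, with projections $k$ to $R$ and $g$ to $S$, then $\dot y^k=x_g$.
\end{enum1}
\end{lemma}
\begin{proof}
Let $\dot\sigma_i$ name the stems that player I builds in such a run. Take $N^*$ as in Lemma \ref{basic}(2) for the sets of conditions deciding the $\dot\sigma_i$. We call $r\in R$ \emph{good} if there is $\sigma\in S$ with $|\sigma|=|r|$ such that $(r,N^*)$ forces $\sigma$ to be one of the $\dot\sigma_i$. This $\sigma$ is unique, and we denote it by $\psi(r)$.

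The good stems are dense. Given $r_0$ and a null $N$, build by guessing a chain $r_0\leq_{N\cup N^*}r_1\leq_{N\cup N^*}\cdots$ such that $(r_{n+1},N^*)$ decides $\dot\sigma_{|r_n|+1}$ and $|r_{n+1}|$ exceeds the time of this stem. Since the chain of the $\dot\sigma_i$ is continuous, $\sup_nr_n$ is good. For the same reason, the supremum of a $\leq_{N^*}$-increasing chain of good stems is good whenever it exists.

Fix a good $r^*$. Let $R'$ consist of the good stems $r\geq_{N^*}r^*$, with event sets $e(r)\setminus e(r^*)$. By the previous paragraph, $R'$ is a system and the inclusion $\iota\colon R'\to R$ is a morphism with null set $N^*$.

The map $\psi$ preserves order and time on $R'$. The condition $(r,N^*)$ forces that $\psi(r)$ is realized. Hence $\pi\psi(r)$ and the top of $\chi(r)$ lie on a common branch and have the same time, which gives (1). It also follows that $e(\psi(r))$ is open in $e(\chi(r))$. Since $\chi$ satisfies Definition \ref{morph}(b), so does $\psi$.

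We verify Definition \ref{morph}(c) with $N_\psi=N^*\cup N_\chi\cup N_\pi$. Let $r\in R'$, $\sigma=\psi(r)$ and $\tau>_{N\cup N_\psi}\sigma$. By (1), we can append the round
$$(\pi\sigma,\ \pi\tau,\ e(\tau)\setminus e(\sigma),\ \tau)$$
to $\chi(r)$. Lift the resulting stem of $Q$ to $R$, avoiding $N\cup N^*$, and extend the lift to a good stem $r'\geq_{N\cup N^*}r$. The events of $r'$ in $(|\sigma|,|\tau|]$ are exactly those of $\tau$.

The condition $(r',N^*)$ forces that $\tau$ is realized and is the label of the first round of $h$ that starts at a time $\geq|\sigma|$. So it forces that $\dot\sigma_i^+=\tau$ for the index $i$ with $\dot\sigma_i=\sigma$. Since $\psi(r')$ is forced to be a later member of the chain, $\psi(r')\geq\tau$. Thus $r'$ is a lift of $\tau$.

Finally, $\psi[k']$ is a cofinal subset of $\{\dot\sigma_i^k\mid i<\ka\}$, which gives (2).
\end{proof}

\subsection{Proofs of the main results}\label{s:proofs}

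\begin{proof}[Proof of Theorem \ref{main}]
Let $\ka=\lambda$ and force with $\CC*\dot\BB$. This forcing is $\ka$-strategically closed by Lemma \ref{closed}. If $\ka^{<\ka}=\ka$, then $|\CC|=\ka$, so $\ka^+$ is preserved by Lemma \ref{capture}. If also $2^\ka=\ka^+$, then $\BB$ has size $\ka^+$ in $V$, so all cofinalities are preserved.

We work in $V$. Let $\varphi$ be a formula, $\dot z$ a $\BB$-name for a $\ka$-sequence of ordinals, and $\dot A$ a name for $\{x\in\kk\mid\varphi(x,\dot z)\}$. By Lemma \ref{capture}, densely many conditions $c_0=(S_0,f_0)$ force that $\dot z$ is the interpretation by $g_{c_0}$ of a fixed $\PP_{S_0}$-name. It suffices to extend such a $c_0$ to a condition forcing that $G_\ka(\dot A)$ is determined. If some extension forces that $\dot A$ is meager, we are done. So assume that $c_0$ forces that $\dot A$ is not meager.

Let $c_1\leq c_0$ be a condition whose system is the system $S_1=S_0[E]$ of Lemma \ref{marks}. By Lemmas \ref{comeager} and \ref{capture}, there are $c=(S,f)\leq c_1$ and a $\PP_S$-name $\dot x$ such that $c$ forces that $\dot x^{g_c}$ lies in $\dot A$ and is Cohen generic over $V[g_{c_1}]$. Take $N^*$ as in Lemma \ref{basic}(2) for the sets deciding the initial segments of $\dot x$. Let $x_\tau$ be the longest $t$ of length at most $|\tau|$ with $(\tau,N^*)\Vdash t\subseteq\dot x$. After replacing $c$ by $c|(r_S,N^*)$, we are in the setting fixed at the start of this section, and
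\begin{equation}\label{eq}
c\Vdash\varphi(x_{g_c},\dot z).
\end{equation}
Let $c_Q\leq c_0$ be a condition with system $Q$.

\begin{claim*}
$c_Q$ forces that $\Sigma$ is a winning strategy for player I in $G_\ka(\dot A)$.
\end{claim*}
\begin{proof}
Suppose not. By Lemma \ref{capture}, there are $c_R=(R,f_R)\leq c_Q$ and a $\PP_R$-name for a run according to $\Sigma$, with outcome $\dot y$, such that $c_R$ forces $\neg\varphi(\dot y^{g_{c_R}},\dot z)$. Let $R'$, $\iota$ and $\psi$ be given by Lemma \ref{runs}.

Choose a permutation $\theta$ of $\ka^+$ that fixes $\dom f_0$ pointwise and maps $\dom f\setminus\dom f_0$ to a set disjoint from $\dom f_R$. The induced automorphism fixes $c_0$. It does not change the generic extension, the branch $g_{c_0}$, or therefore the value of $\dot z$. So (\ref{eq}) yields
$$\theta c\Vdash\varphi(x_{g_{\theta c}},\dot z).$$

The functions of $c_R$ and $\theta c$ have common domain $\dom f_0$. By Lemma \ref{runs}(1), their pullbacks to $R'$ along $\iota$ and $\psi$ agree there. Hence there is a condition $c'$ with system $R'$ that extends $c_R$ via $\iota$ and extends $\theta c$ via $\psi$. By Lemma \ref{runs}(2), $c'$ forces $\dot y^{g_{c_R}}=x_{g_{\theta c}}$. This is a contradiction.
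\end{proof}

Since $c_Q\leq c_0$, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{main} with $\lambda=\omega_1$ to a model of $V=L$ without inaccessible cardinals. The perfect set property for all closed subsets of $\ltl$ implies that $L$ has an inaccessible cardinal above $\lambda$; see \cite[Section 1]{SS} and the references given there. This proves (1).

For (2), pass to the model $\Chang$ of the extension. It satisfies $\mathsf{ZF}+\mathsf{DC}_\lambda$, and each of its elements is definable from a $\lambda$-sequence of ordinals. As $\lambda^{<\lambda}=\lambda$, it contains all strategies and all runs. Conversely, each of the two theories interprets $\mathsf{ZFC}$ via $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
Over $L$, take the Easton support iteration that uses the forcing of Theorem \ref{main} at each stage $\lambda$ that is an uncountable regular cardinal in the current model. We use $L$-least names for the enumerations involved. By Lemma \ref{closed} and the standard factor analysis of such iterations \cite{Cum}, the tail after stage $\lambda$ adds no $\lambda$-sequences of ordinals, and the final model satisfies $\mathsf{ZFC}$.

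If $\lambda$ is uncountable and regular in the final model, then it was so at stage $\lambda$. The model $\Chang$, the strategies and the runs do not change after this stage. Every set in $\Chang$ is definable from a $\lambda$-sequence of ordinals in the model reached just after stage $\lambda$, so Theorem \ref{main} applies to it.
\end{proof}

\section{Questions}\label{s:q}

Theorem \ref{main} removes the large cardinal hypothesis completely, but two features of the construction in \cite{Sch} are not recovered. That forcing is ${<}\lambda$-closed, whereas we only prove strategic closure. It also allows $2^\lambda$ to be arbitrarily large.

\begin{question}
Can the conclusion of Theorem \ref{main} be obtained without large cardinals by a ${<}\lambda$-closed forcing, or together with $2^\lambda>\lambda^+$?
\end{question}

Theorem \ref{global} is restricted to Chang models, because we have not shown that the tails of the iteration are homogeneous.

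\begin{question}
Is it consistent relative to $\mathsf{ZFC}$ that the conclusion of Theorem \ref{main} holds for all uncountable regular $\lambda$ at once?
\end{question}

\end{document}
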